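\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\res}{\mathop{\rm Res}\limits}
\newtheorem{predl}{Proposition}[section]

\title{Sklyanin brackets from the associative Yang-Baxter equation:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the associative Yang-Baxter equation with the standard
simple poles defines the Lax matrix of a relativistic ${\rm GL}_N$
top. Krasnov and Zotov proved that the quadratic $r$-matrix structure
for this Lax matrix is equivalent to Sklyanin type brackets for its
residue. We give a shorter proof. One subtraction of two copies of
the associative Yang-Baxter equation determines how the $r$-matrix
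expression depends on one spectral parameter. Its antisymmetry and
one residue then determine how it depends on the other. The argument
needs no derivatives of $R$-matrices and no more than three tensor
components.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the Poisson structure of the relativistic
integrable tops. These are Euler-Arnold systems \cite{Arnold}
\begin{equation}\label{top}
 \dot S=[S,J^\eta(S)]\,,\qquad S=\sum_{i,j=1}^N S_{ij}E_{ij}\in\Mat\,,
\end{equation}
in which the linear map $J^\eta$ is built from a quantum $R$-matrix.
They originate in the work of Sklyanin \cite{Skl}. Levin, Olshanetsky
and Zotov \cite{LOZ14} wrote their Lax matrix as
\begin{equation}\label{lax}
 L(z)=\tr_2\big(R^\eta_{12}(z)S_2\big)
 =\frac{S}{z}+L^{(0)}+O(z)\,,\qquad S_2=1_N\otimes S\,.
\end{equation}
We suppress the dependence of $L$ on the relativistic parameter
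$\eta$. Lower indices $1,2,3$ on matrices label tensor components.
The $R$-matrices considered here solve the associative Yang-Baxter
equation (AYBE) \cite{FK,Pol}
\begin{equation}\label{aybe}
 R^\hbar_{12}(z_{12})R^\eta_{23}(z_{23})
 =R^\eta_{13}(z_{13})R^{\hbar-\eta}_{12}(z_{12})
 +R^{\eta-\hbar}_{23}(z_{23})R^\hbar_{13}(z_{13})\,,
 \qquad z_{ab}=z_a-z_b\,.
\end{equation}
Examples include the elliptic Baxter-Belavin $R$-matrix and the
trigonometric family classified in \cite{Sch,Pol2}.

Let $r_{12}(z)=P_{12}/z+r^{(0)}_{12}+O(z)$ be the classical limit of
the $R$-matrix, where $P_{12}$ is the permutation operator, and fix a
constant $c_2\neq0$. It was observed in \cite{LOZ14} that the
quadratic $r$-matrix structure
\begin{equation}\label{rstr}
 c_2\{L_1(z),L_2(w)\}=[L_1(z)L_2(w),r_{12}(z-w)]
\end{equation}
implies, on taking residues, the Sklyanin type brackets
\begin{equation}\label{skl}
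 c_2\{S_1,S_2\}=B_{12}\,,\qquad
 B_{12}:=[S_1S_2,r^{(0)}_{12}]+[L^{(0)}_1S_2,P_{12}]\,.
\end{equation}
The difficulty lies in the converse: the finitely many relations
(\ref{skl}) have to give (\ref{rstr}) for all $z$ and $w$. Krasnov
and Zotov deduced this from the AYBE \cite[Proposition 3.1]{KZ}, and
so obtained a Sklyanin algebra from each trigonometric solution.
Their theorem has since been used to construct spin chains \cite{DZ}.
Related brackets, for an $\eta$-independent Lax matrix and a
projected classical version of (\ref{aybe}), are studied in
\cite{PS}. We know of no proof of the general theorem other than that
in \cite{KZ}.

That proof has two stages.\footnote{Equation numbers of \cite{KZ}
refer to the arXiv version.} In the first, (3.22)--(3.25), the AYBE is
degenerated to two identities containing $\partial_\eta R$, which are
used to rewrite the right side of (\ref{rstr}). In the second,
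(3.26)--(3.33), these are degenerated again to two identities
containing $\partial_\eta R$ and $\partial_zR$. The resulting terms
are then matched with (\ref{skl}) one group at a time, by trace
computations in up to five tensor components.

We show that the second stage can be dropped. After the first stage,
the right side of (\ref{rstr}) is a known linear operator depending
on $w$, applied to a function of $z$ alone. Since it is
antisymmetric, the same holds with $z$ and $w$ interchanged, and
comparing the two forms separates the variables. We also shorten the
first stage. Its cancellation already takes place for the quantum
$R$-matrix with arbitrary $\hbar$, so no degenerate form of the AYBE
is required. The result of that stage, formula (\ref{half}) below, is
formula (3.25) of \cite{KZ} in different notation, and the
cancellation behind it is due to those authors. The new points are
its derivation at finite $\hbar$ and the separation of variables.

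Section \ref{sect2} states the assumptions and fixes notation.
Section \ref{sect3} contains the theorem and its proof, followed by
the standard consequences for the Jacobi identity and the Lax pair.

\section{$R$-matrices and AYBE}\label{sect2}

Let $R^\hbar_{12}(z)$ be a meromorphic solution of (\ref{aybe}) with
values in $\Mat^{\otimes2}$ and with the expansions
\begin{gather}
 R^\hbar_{12}(z)=\frac1\hbar\,1_N\otimes1_N+r_{12}(z)+O(\hbar)\,,
 \label{exph}\\
 R^\hbar_{12}(z)=\frac{P_{12}}{z}+R^{\hbar,(0)}_{12}+O(z)\,,\qquad
 r_{12}(z)=\frac{P_{12}}{z}+r^{(0)}_{12}+O(z)\,.\label{expz}
\end{gather}
Thus $L^{(0)}=\tr_2(R^{\eta,(0)}_{12}S_2)$ in (\ref{lax}). Nothing
else is assumed; in particular, we need neither unitarity nor Fourier
symmetry. All formulae below are identities of meromorphic functions,
so it is enough to verify them for generic values of the parameters.

\paragraph{Two forms of the AYBE.} We use the skew-symmetry
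\begin{equation}\label{skew}
 R^\hbar_{12}(z)=-R^{-\hbar}_{21}(-z)\,,\qquad r_{12}(z)=-r_{21}(-z)\,,
\end{equation}
which is a standing hypothesis in \cite{KZ}.\footnote{It also follows
from our assumptions. The residue of (\ref{aybe}) at $z_1=z_3$ is
$0=P_{13}R_{12}^{\hbar-\eta}(z_{32})+R_{23}^{\eta-\hbar}(z_{23})P_{13}$.
Since $R_{23}P_{13}=P_{13}R_{21}$, this is the first relation in
(\ref{skew}). The second then follows from (\ref{exph}).}
At $(z_1,z_2,z_3)=(z,w,0)$ equation (\ref{aybe}) reads
\begin{equation}\label{a}
 R^\hbar_{12}(z-w)R^\eta_{23}(w)
 =R^\eta_{13}(z)R^{\hbar-\eta}_{12}(z-w)
 +R^{\eta-\hbar}_{23}(w)R^\hbar_{13}(z)\,.
\end{equation}
Interchange $(1,z)\leftrightarrow(2,w)$ in (\ref{a}), replace $\hbar$
by $\eta-\hbar$, and apply (\ref{skew}) to the two factors $R_{21}$.
This gives the same equation with every product reversed:
\begin{equation}\label{b}
 R^\eta_{23}(w)R^\hbar_{12}(z-w)
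 =R^{\hbar-\eta}_{12}(z-w)R^\eta_{13}(z)
 +R^\hbar_{13}(z)R^{\eta-\hbar}_{23}(w)\,.
\end{equation}

\paragraph{The $R$-matrix as a linear map.} As is customary for
classical $r$-matrices \cite{STS}, we let the tensor $R^\eta_{12}(z)$
act on $\Mat$ by
\[
 \cR^\eta(z)A=\tr_2\big(R^\eta_{12}(z)A_2\big)\,.
\]
Then $L(z)=\cR^\eta(z)S$. Since $\tr_2(P_{12}A_2)=A$, we have
\begin{equation}\label{id}
 \res_{z=0}\cR^\eta(z)={\rm id}\,.
\end{equation}
On $\Mat^{\otimes2}$ put $\cR^\eta_1(z)=\cR^\eta(z)\otimes{\rm id}$
and $\cR^\eta_2(w)={\rm id}\otimes\cR^\eta(w)$. Explicitly,
\[
 \cR^\eta_2(w)X_{12}=\tr_3\big(R^\eta_{23}(w)X_{13}\big)\,.
\]
The map $\cR_2^\eta(w)$ does not touch the first component. Hence it
commutes with left and right multiplication by any matrix
$A_1=A\otimes1_N$.

\section{Integrable tops}\label{sect3}

\subsection{Sklyanin brackets and the $r$-matrix structure}

\begin{predl}[Krasnov and Zotov \cite{KZ}]\label{main}
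Let $R$ be a solution of (\ref{aybe}) with the expansions
(\ref{exph})--(\ref{expz}), and let $L(z)$ be the Lax matrix
(\ref{lax}). Then the brackets (\ref{skl}) hold if and only if
(\ref{rstr}) holds identically in $z$ and $w$.
\end{predl}

\noindent\underline{\em Proof:}\quad Put
\[
 F_{12}(z,w)=[L_1(z)L_2(w),r_{12}(z-w)]\,,\qquad
 G_{12}(z)=[L_1(z)S_2,r_{12}(z)]\,.
\]
By (\ref{lax}) and (\ref{expz}), the residue of $G_{12}(z)$ at $z=0$
is the matrix $B_{12}$ from (\ref{skl}).

{\em Dependence on $w$.} Multiply (\ref{a}) and (\ref{b}) by $S_3$ on
the right and apply $\tr_3$:
\begin{align}
 R^\hbar_{12}(z-w)L_2(w)&=L_1(z)R^{\hbar-\eta}_{12}(z-w)
   +\cR^{\eta-\hbar}_2(w)\big(R^\hbar_{12}(z)S_2\big)\,,\label{a1}\\
 L_2(w)R^\hbar_{12}(z-w)&=R^{\hbar-\eta}_{12}(z-w)L_1(z)
   +\cR^{\eta-\hbar}_2(w)\big(S_2R^\hbar_{12}(z)\big)\,.\label{b1}
\end{align}
In the last term we used
$\tr_3(R_{13}R_{23}S_3)=\tr_3(R_{23}S_3R_{13})$, which holds because
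$R_{13}$ and $R_{23}S_3$ share only the third component. Multiply
(\ref{b1}) by $L_1(z)$ on the left and (\ref{a1}) by $L_1(z)$ on the
right, and subtract. The two terms
$L_1(z)R^{\hbar-\eta}_{12}(z-w)L_1(z)$ cancel, leaving
\[
 [L_1(z)L_2(w),R^\hbar_{12}(z-w)]
 =\cR^{\eta-\hbar}_2(w)\,[L_1(z)S_2,R^\hbar_{12}(z)]\,.
\]
The scalar pole in (\ref{exph}) drops out of both commutators, so we
may put $\hbar=0$:
\begin{equation}\label{half}
 F_{12}(z,w)=\cR^\eta_2(w)\,G_{12}(z)\,.
\end{equation}

{\em Separation of variables.} By (\ref{skew}) we have
$F_{12}(z,w)=-F_{21}(w,z)$. Applying (\ref{half}) to both sides gives
\[
 \cR^\eta_2(w)\,G_{12}(z)=F_{12}(z,w)=-\cR^\eta_1(z)\,G_{21}(w)\,.
\]
Take the residue of the two outer expressions at $z=0$. By (\ref{id})
the result is $\cR^\eta_2(w)B_{12}=-G_{21}(w)$. Substituting this
into the right-hand expression, we obtain
\begin{equation}\label{full}
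 F_{12}(z,w)=\cR^\eta_1(z)\,\cR^\eta_2(w)\,B_{12}\,.
\end{equation}

{\em Conclusion.} Since $L(z)=\cR^\eta(z)S$ and the bracket is
bilinear, (\ref{full}) gives
\[
 c_2\{L_1(z),L_2(w)\}-F_{12}(z,w)
 =\cR^\eta_1(z)\,\cR^\eta_2(w)\big(c_2\{S_1,S_2\}-B_{12}\big)\,.
\]
Thus (\ref{skl}) implies (\ref{rstr}). Conversely, by (\ref{id}) the
residue of the right side at $z=0$ and $w=0$ is
$c_2\{S_1,S_2\}-B_{12}$, so (\ref{rstr}) implies (\ref{skl}).
$\blacksquare$

\subsection{Jacobi identity and Lax pair}

The arguments in this subsection are standard
\cite{Skl,FT,Pol,LOZ14} and are not used in the proof above. We
include them to confirm that (\ref{skl}), extended by the Leibniz
rule, is a Poisson structure and that it generates (\ref{top}).

\paragraph{Jacobi identity.} The antisymmetry of $F$ and (\ref{full})
give $B_{12}=-B_{21}$, so the bracket is antisymmetric. Next,
subtract (\ref{b}) from (\ref{a}). Only commutators remain, so the
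scalar poles drop out and we may let $\hbar,\eta\to0$. The result is
the classical Yang-Baxter equation
\[
 Y:=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0\,,
 \qquad r_{ab}=r_{ab}(z_{ab})\,.
\]
Write $L_a=L_a(z_a)$ and $T=L_1L_2L_3$. By Proposition \ref{main} we
may use (\ref{rstr}), which gives
$c_2^2\{\{L_1,L_2\},L_3\}=[[T,r_{13}+r_{23}],r_{12}]$. Since
$r_{ab}=-r_{ba}$ and $[[T,x],y]-[[T,y],x]=[T,[x,y]]$, the sum of this
expression over cyclic permutations of $1,2,3$ equals $-[T,Y]=0$.
Taking residues at $z_1=0$, $z_2=0$ and $z_3=0$ gives the Jacobi
identity for the entries of $S$.

\paragraph{Lax pair.} The residue of (\ref{rstr}) at $w=0$ is
$c_2\{L_1(z),S_2\}=G_{12}(z)$. Apply $\tr_2$ to it. For the flow
$\dot f=\{H,f\}$ with $H=c_2\,\tr S$ we get
\[
 \dot L(z)=[L(z),M(z)]\,,\qquad M(z)=-\tr_2\big(r_{12}(z)S_2\big)\,.
\]
The residue of this equation at $z=0$ is (\ref{top}) with
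\[
 J^\eta(S)=\tr_2\big((R^{\eta,(0)}_{12}-r^{(0)}_{12})S_2\big)\,.
\]
This recovers the Lax representation that was derived from the AYBE
in \cite{LOZ16}.

\end{document}
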